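# On the area of images of spheres in the Orlicz–Sobolev classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kovtonyuk, Ryazanov, Salimov and Sevost'yanov that a homeomorphism $f$ of finite distortion in $W^{1,\varphi}_{\rm loc}$, with $\varphi$ of the Calderón type, is a lower $Q$-homeomorphism for $Q=K_f$. The area of the image of a sphere is estimated directly, with constant $1$, by Hölder's inequality along meridians. The proof does not pass through differentiability, the Lusin and Sard properties, or the area formula on surfaces. The theorems of the same authors on the Lusin and Sard properties and on the differentiability of open mappings are derived afterwards from the same estimates.

**Contents**

1. Introduction
2. Preliminaries
3. The area of images of spheres
4. Moduli and lower $Q$-homeomorphisms
5. The Lusin and Sard properties
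6. Differentiability of open mappings

## 1. Introduction

The local and boundary behavior of a lower $Q$-homeomorphism is controlled by the function $Q$, see [MRSY]. It is therefore useful to know which analytically defined mappings are of this kind. In the plane all homeomorphisms of finite distortion are, see [KPR]. The spatial result is Theorem 9.1 in [KRSS], on which the applications in that paper rest. Our purpose is to give it a simpler proof, see Theorem 4.1 below. Versions for $p$-moduli and for the inner dilatation can be found in [Sa] and [KR], and recent applications in [KS].

Throughout, $D$ is an open set in $\mathbb R^n$, $n\geqslant3$, and $k=n-1$. The function $\varphi:[0,\infty)\to[0,\infty)$ is nondecreasing, not necessarily convex, and satisfies the **Calderón type condition**
$$\int_1^\infty\left[\frac{t}{\varphi(t)}\right]^{\frac1{n-2}}dt<\infty. \tag{1.1}$$
A mapping $f:D\to\mathbb R^m$ belongs to the **Orlicz–Sobolev class** $W^{1,\varphi}_{\rm loc}$ if $f\in W^{1,1}_{\rm loc}$ and $\varphi(|\nabla f|)\in L^1_{\rm loc}$, where $|\nabla f|$ is the Euclidean norm of the matrix $f'$ of distributional derivatives. We fix an everywhere finite Borel representative of $f'$ and write $\|f'\|\leqslant|\nabla f|$ for its operator norm. As usual, $0\cdot\infty=0$.

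A homeomorphism $f\in W^{1,1}_{\rm loc}$ between domains in $\mathbb R^n$ has **finite distortion** if $\|f'\|^n\leqslant KJ_f$ a.e., where $J_f=\det f'$ and $K\geqslant1$ is finite a.e. The least such $K$ is the **outer dilatation** $K_f$. Thus
$$\|f'\|^n/K_f=J_f\quad\text{a.e.} \tag{1.2}$$

The **Hausdorff measure** $H^k$ is normalized to agree with Lebesgue measure in $\mathbb R^k$, and $\Omega_k$ is the volume of the unit ball in $\mathbb R^k$. The ball and the sphere with center $x$ and radius $r$ are $B(x,r)$ and $S(x,r)$.

The proof in [KRSS], repeated in [KR], starts from Calderón's oscillation estimate on cubes [Ca] and uses it twice. Together with the theorems of Stepanoff and Fadell [Fa], the estimate gives differentiability a.e. It also gives the Lusin and Sard properties on hyperplanes, which are then carried over to spheres. Finally, the domain is divided into a null set, a critical set and countably many bi-Lipschitz pieces, and the area formula is applied to the pieces on each sphere. Other approaches to the Lusin property are given in [KKM] and [CKK], and for homeomorphisms in $W^{1,n-1}$ in [CHM]. They replace one step of this scheme.

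We replace the whole scheme by one estimate. Integration along meridians gives
$$H^k(f(E))\leqslant c\int_E\psi(\|f'\|)\,dH^k$$
for a suitable function $\psi$. Take $\psi=\lambda^k$ on $[0,\lambda]$, and take $\psi$ to be a large multiple of $1+\varphi$ beyond $\lambda$. As the multiple grows, $c$ tends to $1$, while the integral does not change if $\|f'\|\leqslant\lambda$ on $E$. This gives the exact constant that was previously supplied by the area formula. The resulting inequality is not new, but we have not found this derivation of it in the literature. The proof of Theorem 4.1 is complete by the end of Section 4 and uses no result of [KRSS] or [Ca].

## 2. Preliminaries

We quote two textbook facts, neither of which involves $\varphi$ or restrictions of mappings to surfaces. The first is the density form of the Vitali covering theorem, see Theorem 2.56 in [AFP] or 2.10.19 in [Fe].

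**Proposition 2.1.** *Let $\nu$ be a finite Borel measure in $\mathbb R^m$, let $Y$ be a Borel set and let $c>0$. If*
$$\limsup_{\rho\to0}\frac{\nu(B(y,\rho))}{\Omega_k\rho^k}\geqslant\frac1c\qquad\forall\,y\in Y,$$
*then $H^k(Y)\leqslant c\,\nu(Y)$.*

The second is the change of variables inequality for volume, which the earlier proof needs as well, see [Ha] or Theorem A.35 in [HK].

**Proposition 2.2.** *If $f:D\to D'\subset\mathbb R^n$ is a homeomorphism in $W^{1,1}_{\rm loc}$, then for every Borel function $h:D'\to[0,\infty]$*
$$\int_D h(f(x))\,|J_f(x)|\,dx\leqslant\int_{D'}h(y)\,dy.$$

Choose a point $x$ of a sphere $S=S(x_0,r)$ as a pole. Let $\gamma_\theta(t)$, $0\leqslant t\leqslant\pi r$, be the **meridian** leaving $x$ in the unit tangent direction $\theta$, parametrized by arc length. In these coordinates
$$dH^k=\sigma(t)^{k-1}\,dt\,d\theta,\qquad \sigma(t)=r\sin\frac tr,\qquad \int d\theta=k\Omega_k. \tag{2.1}$$
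The **cap** of radius $\tau\in(0,\pi r)$ is the set $\{t\leqslant\tau\}$, and its **rim** is the set $\{t=\tau\}$.

The next lemma is proved by the standard argument of Fuglede [Fu].

**Lemma 2.1.** *Let $f:D\to\mathbb R^m$ be a continuous mapping in $W^{1,\varphi}_{\rm loc}$ and let $x_0\in\mathbb R^n$. For a.e. $r>0$ the sphere $S=S(x_0,r)$ has the following two properties. The function $\varphi(\|f'\|)$ is locally integrable on $S\cap D$. For every pole $x\in S\cap D$, every cap of radius $\tau$ about $x$ lying in $D$, and a.e. $\theta$,*
$$|f(\gamma_\theta(T))-f(x)|\leqslant\int_0^T\|f'(\gamma_\theta(t))\|\,dt\qquad\forall\,T\in(0,\tau]. \tag{2.2}$$

We call such spheres **regular**.

*Proof.* Take smooth mappings $f_j$ converging to $f$ locally uniformly, and so fast in $W^{1,1}_{\rm loc}$ that $e=\sum_j\|f_j'-f'\|\in L^1_{\rm loc}(D)$. By the Fubini theorem, $e+\varphi(\|f'\|)$ is locally integrable on $S\cap D$ for a.e. $r$. Fix such a sphere and a cap in $S\cap D$. By (2.1), for a.e. $\theta$ the function $e$ is integrable on all arcs $\gamma_\theta([\delta,T])$, $0<\delta<T\leqslant\tau$. On these arcs $f_j'\to f'$ in $L^1$. It remains to let $j\to\infty$, and then $\delta\to0$, in
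$$|f_j(\gamma_\theta(T))-f_j(\gamma_\theta(\delta))|\leqslant\int_\delta^T\|f_j'(\gamma_\theta(t))\|\,dt.\qquad\square$$

## 3. The area of images of spheres

**Theorem 3.1.** *Let $f:D\to\mathbb R^m$ be a continuous injective mapping in $W^{1,\varphi}_{\rm loc}$, with $\varphi$ satisfying (1.1). Then, for every regular sphere $S$ and every Borel set $E\subset S\cap D$,*
$$H^k(f(E))\leqslant\int_E\|f'\|^k\,dH^k. \tag{3.1}$$

Condition (1.1) enters only through the following inequality for functions of one variable.

**Lemma 3.1.** *Given $\lambda,\Lambda>0$, put $\psi(s)=\lambda^k$ for $s\leqslant\lambda$ and $\psi(s)=\Lambda(1+\varphi(s))$ for $s>\lambda$. Then every measurable function $g:(0,T)\to[0,\infty)$ satisfies*
$$\left(\int_0^Tg(t)\,dt\right)^k\leqslant c_\Lambda\,k\int_0^T\psi(g(t))\,t^{k-1}\,dt, \tag{3.2}$$
*where*
$$c_\Lambda=\left(1+16A\Lambda^{-\frac1{k-1}}\right)^{k-1},\qquad A=\int_0^\infty\left[\frac{s}{1+\varphi(s)}\right]^{\frac1{k-1}}ds<\infty.$$
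*In particular, $c_\Lambda\to1$ as $\Lambda\to\infty$.*

*Proof of Lemma 3.1.* Let $s_j=2^j\lambda$. Put $I_0=\{g\leqslant\lambda\}$ and $a_0=\lambda^k$. For $j\geqslant1$ put $I_j=\{s_{j-1}<g\leqslant s_j\}$ and $a_j=\Lambda(1+\varphi(s_{j-1}))$. By Hölder's inequality for series,
$$\left(\int_0^Tg\,dt\right)^k\leqslant\Big(\sum_j s_j|I_j|\Big)^k\leqslant\Big(\sum_j a_j|I_j|^k\Big)\Big(\sum_j\big(s_j^k/a_j\big)^{\frac1{k-1}}\Big)^{k-1}.$$

We have $a_j\leqslant\psi(g)$ on $I_j$. Since $t^{k-1}$ increases, we also have $|I_j|^k\leqslant k\int_{I_j}t^{k-1}dt$. Hence the first factor is at most $k\int_0^T\psi(g)\,t^{k-1}dt$.

In the second factor the term with $j=0$ equals $1$. For $j\geqslant1$, by the monotonicity of $\varphi$,
$$\big(s_j^k/a_j\big)^{\frac1{k-1}}\leqslant16\,\Lambda^{-\frac1{k-1}}\int_{s_j/4}^{s_j/2}\left[\frac{s}{1+\varphi(s)}\right]^{\frac1{k-1}}ds.$$
These intervals do not overlap, so the second factor is at most $c_\Lambda$. $\square$

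*Proof of Theorem 3.1.* By exhaustion we may assume that $E$ lies in an open set $U$ with compact closure in $D$. Fix $\lambda$ and $\Lambda$, and define a finite Borel measure in $\mathbb R^m$ by
$$\nu(Y)=\int_{S\cap U\cap f^{-1}(Y)}\psi(\|f'\|)\,dH^k.$$

Let $x\in E$, and take a cap of radius $\tau$ about $x$ lying in $U$. Since $f$ is injective, $f(x)$ is at a positive distance from the image of the rim. If $\rho$ is less than this distance, then on each meridian there is a first moment $T(\theta)<\tau$ at which $f\circ\gamma_\theta$ leaves $B(f(x),\rho)$. By (2.2) and (3.2), for a.e. $\theta$,
$$\rho^k\leqslant c_\Lambda\,k\int_0^{T(\theta)}\psi\big(\|f'(\gamma_\theta(t))\|\big)\,t^{k-1}\,dt.$$
On the cap, $t\leqslant\sigma(t)\,\tau/\sigma(\tau)$. Integrating in $\theta$ and using (2.1), we obtain
$$\Omega_k\rho^k\leqslant c_\Lambda\left[\frac{\tau}{\sigma(\tau)}\right]^{k-1}\nu\big(B(f(x),\rho)\big).$$

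Let $\rho\to0$ and then $\tau\to0$. We see that Proposition 2.1 applies with $c=c_\Lambda$ to the set $f(E)$, which is Borel because $f|_{\overline U}$ is a homeomorphism onto a compact set. Using injectivity once more,
$$H^k(f(E))\leqslant c_\Lambda\,\nu(f(E))=c_\Lambda\int_E\psi(\|f'\|)\,dH^k.$$
If $\|f'\|\leqslant\lambda$ on $E$, the last integral equals $\lambda^kH^k(E)$ for every $\Lambda$. Letting $\Lambda\to\infty$ gives
$$H^k(f(E))\leqslant\lambda^kH^k(E)\qquad\text{whenever }\|f'\|\leqslant\lambda\text{ on }E. \tag{3.3}$$

For a general $E$, apply (3.3) to its parts where $(j-1)\delta\leqslant\|f'\|<j\delta$, $j=1,2,\ldots$, and add. Then $H^k(f(E))\leqslant\int_E(\|f'\|+\delta)^k\,dH^k$. Since $H^k(E)<\infty$, we get (3.1) as $\delta\to0$. $\square$

**Remark 3.1.** Lemma 3.1 is a radial counterpart of Calderón's estimate [Ca]. Splitting into dyadic level sets is the usual way to compare Orlicz and Lorentz norms, cf. [KKM]. Covering the image, rather than the domain, by balls is also a known device in the study of the Lusin property, cf. [MM]. The step that shortens the proof is the passage to (3.3) by varying $\psi$.

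## 4. Moduli and lower $Q$-homeomorphisms

Let $\Gamma$ be a family of $k$-dimensional surfaces in $\mathbb R^n$. All surfaces below have multiplicity one, so we identify them with sets. A Borel function $\varrho:\mathbb R^n\to[0,\infty]$ is **admissible** for $\Gamma$ if $\int_S\varrho^k\,dH^k\geqslant1$ for all $S\in\Gamma$. The **modulus** $M(\Gamma)$ is the infimum of $\int\varrho^n\,dx$ over admissible $\varrho$. A measurable $\varrho$ is **extensively admissible**, $\varrho\in{\rm ext\,adm}\,\Gamma$, if the admissibility inequality fails only on a subfamily of modulus zero.

Let $D$ be a domain, $x_0\in\overline D\setminus\{\infty\}$ and $0<\varepsilon<\varepsilon_0<\sup_{x\in D}|x-x_0|$. Denote by $R_\varepsilon$ the ring $\varepsilon<|x-x_0|<\varepsilon_0$, and by $\Sigma_\varepsilon$ the family of the sets $D\cap S(x_0,r)$, $\varepsilon<r<\varepsilon_0$. These sets are nonempty because $D$ is connected. A homeomorphism $f:D\to D'$ is a **lower $Q$-homeomorphism at** $x_0$ if, for all such $\varepsilon$ and $\varepsilon_0$,
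$$M(f\Sigma_\varepsilon)\geqslant\inf_{\varrho\in{\rm ext\,adm}\,\Sigma_\varepsilon}\int_{D\cap R_\varepsilon}\frac{\varrho^n(x)}{Q(x)}\,dx. \tag{4.1}$$
At $x_0=\infty$ one requires (4.1) at the origin for $f\circ\iota$ and $Q\circ\iota$, where $\iota(x)=x/|x|^2$. A different normalization of $H^k$, such as that in [KRSS], multiplies both sides of (4.1) by the same number.

**Theorem 4.1.** *Let $f:D\to D'$ be a homeomorphism of finite distortion between domains in $\mathbb R^n$, $n\geqslant3$. If $f\in W^{1,\varphi}_{\rm loc}$ with $\varphi$ satisfying (1.1), then $f$ is a lower $Q$-homeomorphism with $Q=K_f$ at every point $x_0\in\overline D$.*

*Proof.* Let $x_0\ne\infty$ and let $\varrho_*$ be admissible for $f\Sigma_\varepsilon$. Put $\varrho=(\varrho_*\circ f)\,\|f'\|$ in $D$ and $\varrho=0$ elsewhere. Let $S=S(x_0,r)$, $\varepsilon<r<\varepsilon_0$, be regular. Applying (3.1) to the sets $\{x\in S\cap D:\varrho_*^k(f(x))>s\}$ and integrating over $s>0$, we have
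$$\int_{S\cap D}\varrho^k\,dH^k\geqslant\int_{f(S\cap D)}\varrho_*^k\,dH^k\geqslant1.$$

By Lemma 2.1, the remaining spheres lie in a Borel set of volume zero. The function equal to $\infty$ on this set and to $0$ elsewhere shows that they form a subfamily of modulus zero. Thus $\varrho\in{\rm ext\,adm}\,\Sigma_\varepsilon$. By (1.2) and Proposition 2.2,
$$\int_D\frac{\varrho^n}{K_f}\,dx=\int_D\varrho_*^n(f(x))\,J_f(x)\,dx\leqslant\int_{D'}\varrho_*^n\,dy.$$
Taking the infimum over $\varrho_*$ gives (4.1).

The argument works for any center, provided that the spheres meet $D$. For $x_0=\infty$, apply it to the spheres $S(0,r)$, $1/\varepsilon_0<r<1/\varepsilon$, and replace $\varrho(x)$ by $\varrho(\iota(x))/|x|^2$. Since $\iota$ is conformal, this substitution preserves the surface integrals and the weighted volume integral. $\square$

**Corollary 4.1.** *The conclusion holds for all homeomorphisms of finite distortion in $W^{1,p}_{\rm loc}$, $p>n-1$.*

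Indeed, $\varphi(t)=t^p$ satisfies (1.1).

**Remark 4.1.** The ring $Q$-property with $Q=K_f^{n-1}$ and the results on local and boundary behavior follow from Theorem 4.1 as in Sections 9, 10 and 12 of [KRSS]. The later refinement in [KR], which uses the inner dilatation, requires the tangential Jacobian in place of $\|f'\|^k$ in (3.1). Our argument does not give it directly.

## 5. The Lusin and Sard properties

The properties that precede Theorem 4.1 in [KRSS], see Theorem 4.2 and Corollary 4.3 there, now appear as consequences.

**Theorem 5.1.** *Let $f:D\to\mathbb R^m$ be any continuous mapping in $W^{1,\varphi}_{\rm loc}$, with $\varphi$ satisfying (1.1). Then (3.1) holds for all Borel subsets of $D$ on a.e. sphere with a given center, and on a.e. hyperplane parallel to a given one. In particular, on these surfaces $H^k(f(E))=0$ if $H^k(E)=0$ or if $f'=0$ on $E$.*

*Proof.* For hyperplanes, Lemma 2.1 and Theorem 3.1 hold with the same proofs, with rays in place of meridians and $\sigma(t)=t$.

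To remove injectivity we use the familiar passage to the graph, $F(x)=(f(x),\delta x)$, where $\delta=1/j$ and $j\geqslant n$. This mapping is injective. Since $|\nabla F|\leqslant|\nabla f|+1$, it belongs to the class defined by the function $1+\varphi(t/2)$, which also satisfies (1.1). Projections do not increase $H^k$. Hence, on a.e. surface and for all these $\delta$,
$$H^k(f(E))\leqslant H^k(F(E))\leqslant\int_E(\|f'\|+\delta)^k\,dH^k.$$
It suffices to consider bounded $E$ and let $\delta\to0$. $\square$

**Remark 5.1.** The terms of the convergent series in the proof of Lemma 3.1 are bounded, so $s^k\leqslant C(1+\varphi(s))$. Hence $\|f'\|^k$ is locally integrable on a.e. such surface, and $f$ is locally absolutely continuous there with respect to $H^k$. We do not discuss or use the examples in Section 13 of [KRSS].

## 6. Differentiability of open mappings

Lemmas 2.1 and 3.1 also give Theorem 3.1 of [KRSS], without Fadell's theorem. Here we follow the classical method of estimating oscillations on spheres, cf. [On].

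**Theorem 6.1.** *A continuous open mapping $f:D\to\mathbb R^n$ in $W^{1,\varphi}_{\rm loc}$, with $\varphi$ satisfying (1.1), is differentiable a.e.*

*Proof.* Put $w=1+\varphi(\|f'\|)$, and let $C$ denote constants depending only on $n$ and $\varphi$. Let $S=S(x_0,r)$ be a regular sphere with $\overline{B(x_0,r)}\subset D$. Choose any pole $x\in S$ and set
$$\ell(\theta)=\int_0^{\pi r}\|f'(\gamma_\theta(t))\|\,dt.$$
Apply (3.2) with $\lambda=\Lambda=1$ to each half of the meridian, measuring length from the nearer end. Since $\min\{t,\pi r-t\}\leqslant\frac\pi2\sigma(t)$, we get
$$\int\ell^k\,d\theta\leqslant C\int_Sw\,dH^k.$$

By (2.2), $|f-f(x)|\leqslant\ell(\theta)$ along a.e. meridian. So the mean value of $|f-f(x)|^k$ over $S$ is at most $C\int_Sw\,dH^k$. Using this for two poles and applying the triangle inequality,
$$[{\rm diam}\,f(S)]^k\leqslant C\int_Sw\,dH^k.$$

As $f$ is open, the diameter of $f(\overline{B(x_0,r)})$ is attained at images of points of $S$. Averaging over $r\in(\rho,2\rho)$, we find for small $\rho$ that
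$$\left[\frac{{\rm diam}\,f(B(x_0,\rho))}{\rho}\right]^k\leqslant\frac C{\rho^n}\int_{B(x_0,2\rho)}w\,dx.$$
The right side stays bounded as $\rho\to0$ at each Lebesgue point $x_0$ of $w$. Thus $\limsup_{x\to x_0}|f(x)-f(x_0)|/|x-x_0|<\infty$ a.e. By the Stepanoff theorem, see 3.1.9 in [Fe], a mapping is differentiable at almost every point where this upper limit is finite. $\square$
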